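\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ft}{\mathfrak t}
\newcommand{\sZ}{\mathscr Z}
\newcommand{\HH}{\mathrm{HH}}
\newcommand{\Av}{\mathrm{Av}}
\newcommand{\sgn}{\mathrm{sgn}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\title{\textbf{The Hochschild Cohomology of Category $\mathcal O$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
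We compute the Hochschild cohomology, as a bigraded vector space, of
every block of category $\mathcal O$ and of the principal block of every
parabolic category $\mathcal O$, in all types. This includes the
Khovanov arc algebras $K_n^m$. The answer is read off from the minimal
free resolution of one explicit module, whose elements are families of
polynomials indexed by the Weyl group and subject to congruences along
reflections. As an application, we prove in all types that the dimension
of the centre of a principal parabolic block is its number of simple
modules. The proof resembles the componentwise
calculation of centres in a Koszul model. It rests on a parity
theorem, which comes from the irregular Riemann--Hilbert correspondence.
\end{abstract}
\tableofcontents

\section{Introduction}

The blocks of the Bernstein--Gelfand--Gelfand category $\mathcal O$, and
the principal blocks of its parabolic versions, are module categories
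over finite-dimensional Koszul algebras \cite{Soergel,BGS}. For a maximal
parabolic in type A, these are the Khovanov arc algebras $K_n^m$
\cite{Stroppel09,BSIII}.

Their centres have been much studied. Soergel identified the centre of a
block of $\mathcal O$ with a partial coinvariant algebra \cite{Soergel}.
Khovanov conjectured that the centre of a principal parabolic block in
type A is the cohomology of a Springer fibre \cite{Khovanov}, and this
was proved by Brundan and by Stroppel \cite{Brundan,Stroppel09}. Ehrig
and Stroppel treated the arc algebras of type D \cite{ES}. The type A
arguments do not apply to general parabolics, since the centre of the
block need not be a quotient of the centre of the enveloping algebra.

Much less is known about Hochschild cohomology in positive degrees. The
algebras $K_1^m$ are covered by de la Pe\~na and Xi \cite{PX}. Braden,
Licata, Phan, Proudfoot and Webster studied the graded deformations
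\cite{BLPPW}. Stroppel raised the problem for $K_n^m$ in her ICM address
and conjectured a vanishing result in total degree two
\cite{StroppelICM}. Barmeier and Wang disproved that conjecture for
$m,n\geq2$ \cite{BW}. We know of no earlier description in all degrees,
either for general $K_n^m$ or for the principal block of $\mathcal O$.

The purpose of this paper is to give such a description. Let $G$ be a
simply connected complex semisimple group with Cartan subalgebra $\ft$
and Weyl group $W$. Let $P$ be a standard parabolic subgroup, with Weyl
group $W_P$, and let $d_P$ be the number of positive roots of its Levi
factor. Write $A_P$ for the basic Koszul algebra of the principal block
of the corresponding parabolic category $\mathcal O$. Write
$\HH^{i,j}$ for the part of $\HH^i$ represented by cochains which raise
the internal degree by $j$.

Put $R=\mathrm{Sym}(\ft^*)$, $\check R=\mathrm{Sym}(\ft)$ and
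$S=R\otimes\check R$. Give $\ft^*$ bidegree $(1,0)$ and $\ft$ bidegree
$(0,1)$. Define
\begin{equation}\label{eq:Z}
 \sZ=\Bigl\{(f_w)\in\prod_{w\in W}S\ \Bigm|\
 f_w\equiv f_{s_\alpha w}\bmod(\alpha,\alpha^\vee)
 \text{ for all $w$ and all roots }\alpha\Bigr\}.
\end{equation}
Let $x\otimes y\in R\otimes\check R$ and $v\in W$ act on $\sZ$ by
\begin{equation}\label{eq:mixed}
 \bigl((x\otimes y)\cdot f\bigr)_w=x\,w(y)\,f_w,
 \qquad (v\cdot f)_w=f_{wv}.
\end{equation}
These actions are compatible if $W$ acts on $S$ through $\check R$
alone. Thus $\Tor^S_k(\sZ,\C)$ is a bigraded $W$-module. A superscript
$\sgn_P$ denotes the subspace on which $W_P$ acts by the sign character.

The following is proved as Theorem~\ref{thm:main} and
Corollary~\ref{cor:centre}.

\begin{theorem}\label{thm:intro}
For every $G$ and $P$,
\begin{equation}\label{eq:main}
 \HH^{i,j}(A_P)\cong
 \bigoplus_{\substack{k,a,b\geq0\\ i=2(a-d_P)-k\\ j=2(b-a+d_P)}}
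 \Tor_k^S(\sZ,\C)^{\sgn_P}_{a,b}.
\end{equation}
The centre of $A_P$ has dimension $|W/W_P|$.
\end{theorem}

Koszul duality then gives the singular blocks, and hence all blocks of
$\mathcal O$ (Corollary~\ref{cor:singular}). The arc algebras are treated
in Corollary~\ref{cor:arc}. These are isomorphisms of bigraded vector
spaces. We do not determine the cup product or the Gerstenhaber bracket.

Our argument resembles Hirota's recent proof of the Jung--Kim conjecture
on centres of walled Brauer algebras \cite{Hirota}. He first transports
the centre to a graded model, a truncated arc algebra. There he records a
central element by its components, one for each weight, and controls them
by comparing weights which differ by one elementary move. Finally he
identifies the components of the tautological central elements. Our proof has
three analogous steps, with perverse sheaves as the model, reflections as
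the moves, and Chern classes and monodromy as the tautological elements.

The obstacle is that a Hochschild class of positive degree is not
determined by components. We first identify $\HH^*(A_P)$ with the
compactly supported cohomology of a variety $X_P$. We then deform this
cohomology twice, by torus equivariance and by passing to an infinite
cover. The deformed cohomology vanishes in odd degrees, and this forces
it to be a module of compatible components as in \eqref{eq:Z}. Undoing
the deformation gives a spectral sequence. We prove that it degenerates
by counting dimensions in a second geometric model. The cover of that
model has a different algebraic structure, as a moduli space of
connections, in which its cohomology is pure.

Several ingredients come from other work. The two models use the long
intertwining functor, whose square is the Serre functor \cite{BBM}.
Varieties closely related to $X_P$ appear in Trinh's work on braids
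\cite{Trinh}. The double deformation resembles the $y$-ification of
Gorsky and Hogancamp \cite{GH}. The moduli space of connections is the
slope-one de Rham space of Bezrukavnikov, Boixeda Alvarez, McBreen and
Yun, who showed that it has the cohomology of an affine Springer fibre
\cite{BBMY}. We give a direct proof of the parity that we need.
Accordingly, the multiplicative form of \eqref{eq:Z} is the module of
Goresky, Kottwitz and MacPherson \cite{GKM}, which Boixeda Alvarez and
Losev related to Procesi bundles \cite{BL}.

Section~\ref{sec:prelim} is expository. Section~\ref{sec:models}
constructs the two models and compares their covers.
Section~\ref{sec:connections} proves parity.
Section~\ref{sec:main} computes the components and proves
Theorem~\ref{thm:intro}. Appendix~\ref{sec:example} works out rank one.

\medskip
\noindent\textbf{Use of artificial intelligence.}
This paper, including its proofs, was written by an AI model.

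\section{Sheaves on flag varieties}\label{sec:prelim}

\subsection{Notation and weights}

Fix $T\subset B\subset P\subset G$, the opposite Borel subgroup $B^-$,
and the unipotent radicals $N,N^-$ of $B,B^-$. Put $r=\dim T$ and
$d=\dim N$, so that $\dim G/P=d-d_P$. Let $\Lambda\subset\ft$ be the
coroot lattice. It is the kernel of the map $\mathbf e:\ft\to T$,
$\xi\mapsto\exp(2\pi\sqrt{-1}\,\xi)$. Let $\Delta\in R$ be the product of
the positive roots.

All our varieties are defined over $\Q$. Fix primes $q\neq\ell$, an
isomorphism $\overline\Q_\ell\cong\C$, and a geometric Frobenius element
$\sigma\in\mathrm{Gal}(\overline\Q/\Q)$ at $q$. By comparison with
\'etale cohomology, $\sigma$ acts on cohomology groups. \emph{Weight $m$}
means generalized eigenvalue $q^{m/2}$. Thus $H^2(\mathbb P^1)$ has
weight two, and the Tate twist $(1)$ lowers weights by two.

For a connected unipotent group $H$ acting on a variety $Z$, let
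$D_H(Z)$ be the full subcategory of $H$-equivariant objects in the
constructible derived category. Its inclusion has the left adjoint
\[
 \Av^H F=\mathrm{act}_!(\C_H\boxtimes F)[2\dim H](\dim H).
\]

\begin{theorem}\label{thm:BGS}
\cite[\S\S3.3, 3.5 and 4.4]{BGS}
The categories $D_N(G/P)$ and $D_{N\times N}(G/P\times G/P)$ are the
bounded derived categories of their perverse hearts, and these hearts
have enough projectives and injectives. The first heart is the principal
block of parabolic category $\mathcal O$. If its simple objects are
normalized to weight zero, then the groups $\Ext^1$ between them have
weight one.
\end{theorem}

Let $\mathcal P$ be a basic projective generator of this heart, so that
$A_P=\End(\mathcal P)$. Lift the normalized $\sigma$-structure on the
head of $\mathcal P$ to an isomorphism
$\sigma^*\mathcal P\cong\mathcal P$. Then $\sigma$ acts on $A_P$, and the
part of weight $-j$ is the part of Koszul degree $j$. Consequently
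$\HH^{i,j}(A_P)$ is the part of $\HH^i(A_P)$ of weight $-j$.

\begin{lemma}\label{lem:radon}
The following functors are fully faithful:
\[
 \Av^{N^-}:D_N(G/P)\to D_{N^-}(G/P),\qquad
 \mathsf I=p_{2!}p_1^*:D_N(G/B)\to D_N(G/B^-).
\]
Here $p_1,p_2$ are the two projections from $G/T$.
\end{lemma}

\begin{proof}
Convolution with the extension by zero of the constant sheaf on the open
Bruhat cell is invertible \cite[\S2]{BBM}. Right convolution gives
$\mathsf I$. Left convolution shows that $\Av^{N^-}$ is an equivalence
from the $B$-equivariant to the $B^-$-equivariant derived category.
For $B$-equivariant $F,F'$, the map
\[
 R\Hom(F,F')\longrightarrow R\Hom(\Av^{N^-}F,\Av^{N^-}F')
\]
therefore underlies a morphism of $T$-equivariant complexes on a point
which is an isomorphism on equivariant cohomology. Since $T$ is
connected, it is an isomorphism. Such objects generate $D_N(G/P)$.
\end{proof}

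The category $D_{N\times N}$ of a product of two flag varieties is
generated by external products. By the K\"unneth formula, both functors
remain fully faithful when applied in one factor.

\subsection{Equivariant cohomology with compact supports}

Write $H^*_{c,T}$ for $T$-equivariant cohomology with compact supports.
It is a module over $R=H_T^*(\mathrm{pt})$, with $\ft^*$ in degree two.
In each degree it is computed by a finite-dimensional approximation to
the Borel construction. We use the following standard facts
\cite{AP,BernsteinLunts}. The space $Z$ is a smooth $T$-variety or a
$T$-equivariant covering space of one.

\begin{enumerate}
\item[(E1)] There is a spectral sequence
$R\otimes H_c^*(Z)\Rightarrow H^*_{c,T}(Z)$. If $H_c^*(Z)$ vanishes in odd
degrees, it degenerates and $H^*_{c,T}(Z)$ is free over $R$.

\item[(E2)] If $Z$ is a variety, there is an Eilenberg--Moore spectral
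sequence
\[
 \Tor_k^R(H^*_{c,T}(Z),\C)^{i}\Longrightarrow H_c^{i-k}(Z).
\]
It is functorial in the equivariant complex $R\Gamma_c(Z)$, and
compatible with $\sigma$.

\item[(E3)] Let $\widetilde Z\to Z$ be an equivariant covering with
group $\Lambda$. Let $\mathcal L$ be the local system associated with a
$\C[\Lambda]$-module $L$. There is a Cartan--Leray spectral sequence
\[
 \Tor_k^{\C[\Lambda]}(H^i_{c,T}(\widetilde Z),L)
 \Longrightarrow H^{i-k}_{c,T}(Z,\mathcal L).
\]

\item[(E4)] Let $\mathfrak q\subset R$ be prime, and let $T'$ be the
smallest subtorus whose Lie algebra contains the zero set of
$\mathfrak q$. Restriction and pushforward between $H^*_{c,T}(Z)$ and
$H^*_{c,T}(Z^{T'})$ become isomorphisms after localization at
$\mathfrak q$.
\end{enumerate}

\subsection{The Springer action}\label{subsec:springer}

Put $\widetilde G_P=\{(g,z)\in G\times G/P\mid gz=z\}$, with projection
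$\pi_P$ to $G$. Write $\pi=\pi_B$. Define $\nu:\widetilde G_B\to T$ by
sending $(g,hB)$ to the class of $h^{-1}gh$ in $B/N$.

The maps $\pi_P$ are small, and $\pi$ is a $W$-covering over the regular
semisimple locus. For a $W$-equivariant local system $\mathcal L$ of
finite rank on $T$, the deck transformations therefore extend to an
action of $W$ on $\pi_*\nu^*\mathcal L$. Moreover,
\begin{equation}\label{eq:BM}
 \pi_{P*}\C=(\pi_*\C)^{W_P};
\end{equation}
see \cite{Lusztig,BM}. These constructions are compatible with
conjugation by $G$ and with $\sigma$.

\section{Two geometric models}\label{sec:models}

\subsection{The diagonal bimodule}

For $g\in N^-tN$ with $t\in T$, put $\mu(g)=t$.

\begin{definition}\label{def:varieties}
Set
\[
\begin{aligned}
 Y&=\{(g,z)\in B^-B\times G/B\mid gz=z\},\\
 X_P&=\{(g,z)\in N^-N\times G/P\mid gz=z\},\\
 V&=\{(g,z)\in B^-B\times G/N\mid gz=z\}.
\end{aligned}
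\]
Inside $Y$, put $X=X_B=\mu^{-1}(1)$ and $U=\nu^{-1}(1)$.
The torus $T$ acts on all these varieties by $(g,z)\mapsto(tgt^{-1},tz)$.
\end{definition}

The map $V\to U$ is the pullback of the $T$-torsor $\rho:G/N\to G/B$.

Let $\delta$ be the diagonal embedding of $G/P$, and put
\[
 K=\Av^{1\times N}\delta_*\C\cong\Av^{N\times1}\delta_*\C.
\]
The two expressions agree by the substitution
$(u,z)\mapsto(u^{-1},uz)$ on $N\times G/P$. In particular,
$K\in D_{N\times N}(G/P\times G/P)$.

\begin{lemma}\label{lem:kernel}
There is an isomorphism $\HH^*(A_P)\cong\Ext^*(K,K)$ which preserves
weights.
\end{lemma}

\begin{proof}
Write $A=A_P$, and let $\mathbb D$ be Verdier duality. Let $\mathcal I$
be the injective perverse sheaf with $\Hom(\mathcal P,\mathcal I)=A^*$,
with the $\sigma$-structure induced from $A^*$. By the K\"unneth formula,
$\mathcal J=\mathbb D\mathcal P\boxtimes\mathcal I$ is an injective
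cogenerator of the perverse heart on $G/P\times G/P$, with endomorphism
algebra $A^{\mathrm{op}}\otimes A$. Adjunction gives
\[
 \Ext^i(K,\mathcal J)=H^i(G/P,\delta^!\mathcal J)
 =\Ext^i(\mathcal P,\mathcal I).
\]
This vanishes for $i\neq0$, so $K$ is perverse. For $i=0$ it is the
bimodule $A^*$ with its action of $\sigma$. Thus the anti-equivalence
$\Hom(-,\mathcal J)$ sends $K$ to $A^*$. By Theorem~\ref{thm:BGS},
\[
 \Ext^*(K,K)\cong\Ext^*_{A^{\mathrm{op}}\otimes A}(A^*,A^*)
 \cong\HH^*(A),
\]
compatibly with $\sigma$.
\end{proof}

Each functor in Lemma~\ref{lem:radon} now gives a model for $\HH^*$.

\begin{proposition}\label{prop:first}
There is an isomorphism, preserving weights,
\[
 \HH^i(A_P)\cong H_c^{i+2d+2d_P}(X_P)(d+d_P).
\]
Moreover, $H_c^*(X_P)=H_c^*(X)^{W_P}$ and
$H_{c,T}^*(X_P)=H_{c,T}^*(X)^{W_P}$.
\end{proposition}

\begin{proof}
Put $e=\dim G/P$ and
$K'=\Av^{N^-\times1}K=\Av^{N^-\times N}\delta_*\C$. Then
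$K'=\phi_!\C[4d](2d)$, where
\[
 \phi:N^-\times N\times G/P\to G/P\times G/P,\qquad
 (u^-,u,z)\mapsto(u^-z,uz).
\]
Lemma~\ref{lem:radon} and adjunction give
\[
 \Ext^i(K,K)=\Ext^i(K',K')=\Ext^i(\delta_*\C,K')=H^i(G/P,\delta^!K').
\]
Opposite Schubert cells meet transversally, so the diagonal is transverse
to all $N^-\times N$-orbits. Since $K'$ is equivariant for this group,
$\delta^!K'=\delta^*K'[-2e](-e)$. The inverse image of the diagonal under
$\phi$ is identified with $X_P$ by $g=(u^-)^{-1}u$. Since $G/P$ is
proper, base change gives
\[
 H^i(G/P,\delta^!K')=H_c^{i+4d-2e}(X_P)(2d-e).
\]
Now use $e=d-d_P$ and Lemma~\ref{lem:kernel}. The last assertion follows
by restricting \eqref{eq:BM} to $N^-N$.
\end{proof}

\begin{proposition}\label{prop:second}
We have $\dim\HH^*(A_B)=\dim H^*_{c,T}(V)$.
\end{proposition}

\begin{proof}
We ignore shifts and twists. Let $\jmath:G/T\to G/B\times G/B^-$ be the
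open embedding. Applying $\mathsf I$ to $K$ in the second factor gives
$K''=\Av^{N\times1}\jmath_!\C$. Hence
\[
 \HH^*(A_B)=\Ext^*(K'',K'')=\Ext^*(\jmath_!\C,K'')
 =H^*(G/T,\jmath^*K'').
\]
The pair $(u^{-1}hB,hB^-)$ lies in the image of $\jmath$ exactly when
$h^{-1}u^{-1}h\in B^-B$. Put $g=h^{-1}u^{-1}h$. By base change, the
pullback of $\jmath^*K''$ to $G$ is the $!$-pushforward of the constant
sheaf on
\[
 \{(g,h)\in B^-B\times G\mid hgh^{-1}\in N\}.
\]
This is the pullback of $U\to G/B$ along $h\mapsto h^{-1}B$. Let $F$ be
the $!$-pushforward of $\C_U$ to $G/B$. Since $N$ is contractible, we
obtain
\[
 H^*(G/T,\jmath^*K'')=H_T^*(G/N,\rho^*F)=H^*_T(G/B,F\otimes\rho_*\C).
\]
The map $\rho$ factors equivariantly as an oriented $\mathbb R^r$-bundle
followed by a proper map. Thus $\rho_*\C\cong\rho_!\C[r]$. Finally,
$H_T^*(G/B,F\otimes\rho_!\C)=H^*_{c,T}(V)$.
\end{proof}

\subsection{Comparison of the covers}

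Put
\[
 \widetilde Y=\{(y,\xi,\eta)\in Y\times\ft\times\ft\mid
 \mu(y)=\mathbf e(\xi),\ \nu(y)=\mathbf e(\eta)\}.
\]
Let $\widetilde X$ and $\widetilde U$ be the subspaces $\xi=0$ and
$\eta=0$, and put $\widetilde V=V\times_U\widetilde U$. These are
$T$-equivariant $\Lambda$-coverings of $X$, $U$ and $V$.

The components of $\widetilde Y^T$ are indexed by
$(w,\lambda)\in W\times\Lambda$. Such a component consists of the points
$((\mathbf e(\xi),wB),\xi,\lambda+w^{-1}\xi)$ with $\xi\in\ft$. It meets
$\widetilde X$ once, at $\xi=0$, and $\widetilde U$ once, at
$\xi=-w\lambda$. We label both of these fixed points by $(w,\lambda)$.

\begin{lemma}\label{lem:comparison}
The varieties $X$ and $U$ are smooth of dimension $2d$. There are graded
isomorphisms
\[
 H_c^*(\widetilde X)\cong H_c^*(\widetilde U),\qquad
 H_{c,T}^*(\widetilde X)\cong H_{c,T}^*(\widetilde U).
\]
The second is $R$-linear and commutes with restriction to the fixed
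points labelled $(w,\lambda)$.
\end{lemma}

\begin{proof}
Let $Y_w\subset Y$ be the inverse image of the Schubert cell of $w$.
Write the points of this cell uniquely as $uwB$, with
$u\in N\cap wN^-w^{-1}$. Define a further action of $T$ on $Y_w$ by
\[
 t*(g,uwB)=(g\cdot utu^{-1},uwB).
\]
It commutes with the action in Definition~\ref{def:varieties}. It
multiplies $\mu$ by $t$ and $\nu$ by $w^{-1}(t)$. Thus $\mu$ and $\nu$
are submersions. Since $Y$ is open in $\widetilde G_B$, it is smooth of
dimension $2d+r$. This proves the first assertion.

The new action lifts to an action of $\ft$ on the inverse image
$\widetilde Y_w$ of $Y_w$. It makes each of
$\xi,\eta:\widetilde Y_w\to\ft$ a $T$-equivariantly trivial fibration.
There are finitely many strata, so the complexes $\xi_!\C_{\widetilde Y}$
and $\eta_!\C_{\widetilde Y}$ on $\ft$ have constant cohomology sheaves.
For any such complex $F$ there is a natural isomorphism
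$H^i(F_0)\cong H_c^{i+2r}(\ft,F)$. Hence
\[
 H_c^i(\widetilde X)\cong H_c^{i+2r}(\widetilde Y)\cong
 H_c^i(\widetilde U).
\]
The same argument applies to the Borel constructions of $\widetilde Y$
and $\widetilde Y^T$. Naturality gives the remaining assertions.
\end{proof}

\section{Connections on the projective line}\label{sec:connections}

\subsection{The moduli space}

Fix a faithful representation of $G$. Choose a regular element
$\psi\in\Lambda\otimes\Q$ on which distinct weights of this
representation take distinct values. Let $\tau$ be the coordinate on
$\mathbb P^1$ which vanishes at $\infty$.

\begin{definition}
Let $\mathcal M$ be the stack over $\Q$ classifying the following data:
\begin{enumerate}
\item[(i)] a $G$-bundle $\mathcal E$ on $\mathbb P^1$, with a reduction
of $\mathcal E_0$ to $B$ and a trivialization of $\mathcal E_\infty$;
\item[(ii)] a connection on $\mathcal E$, regular away from $0,\infty$.
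At $0$ it has at most a simple pole, with residue in the nilradical of
the given Borel subalgebra. At $\infty$ its leading term is
$\psi\,d\tau/\tau^2$ in the given trivialization.
\end{enumerate}
Let $\mathcal N\to\mathcal M$ be the $T$-torsor of refinements of the
reduction at $0$ to $N$.
\end{definition}

The stack $\mathcal M$ is affine and of finite type over the algebraic
stack of data (i). The torus $T$ acts by changing the trivialization.

Since $\psi$ is regular, the trivialization extends uniquely to the
formal disc at $\infty$ in such a way that the connection becomes
\begin{equation}\label{eq:normal}
 \mathrm d-\Bigl(\frac{\psi}{\tau^2}+\frac{\xi}{\tau}\Bigr)d\tau,
 \qquad \xi\in\ft.
\end{equation}
The usual recursion proving this divides only by integers and by the
numbers $\alpha(\psi)$. It therefore works in families over $\Q$.
Regluing the bundle at $\infty$ by $\tau^\lambda$ in this trivialization
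defines an algebraic action of $\Lambda$ on $\mathcal M$ and
$\mathcal N$. We choose its sign so that $\lambda$ replaces $\xi$ by
$\xi+\lambda$.

\begin{lemma}\label{lem:smooth}
The stack $\mathcal M$ is a smooth separated algebraic space of dimension
$2d$, locally of finite type.
\end{lemma}

\begin{proof}
By uniqueness of the formal trivializations, an isomorphism between two
objects is the identity in these trivializations. In particular, objects
have no nontrivial automorphisms, and $\mathcal M$ is an algebraic space.

Suppose two objects over a discrete valuation ring are isomorphic over
its fraction field. In the faithful representation, the isomorphism and
its inverse have integral expansions at $\infty$, namely the identity.
Thus neither has a pole along the special fibre. The isomorphism extends,
and it still preserves the remaining data. Hence $\mathcal M$ is
separated.

Let $\mathcal A\subset\mathrm{ad}\,\mathcal E$ consist of the sections
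which lie in the Borel subalgebra at $0$ and vanish at $\infty$.
Deformations are controlled by the complex
$\mathcal A\to\mathcal A^*\otimes\Omega^1$ given by the connection.
This complex is Serre self-dual and has $\mathbb H^0=0$. Thus
$\mathbb H^2=0$ and $\dim\mathbb H^1=-2\chi(\mathcal A)=2d$.
\end{proof}

We use two classical local results.

\begin{theorem}\label{thm:RH}
\begin{enumerate}
\item[(a)] \cite[\S2]{Boalch} Consider germs at $\infty$ of meromorphic
$G$-connections, with a trivialization of the fibre and formal normal
form \eqref{eq:normal} for a fixed $\xi$. Their isomorphism classes
correspond bijectively to pairs of Stokes multipliers
$(u^-,u)\in N^-\times N$. The monodromy, in the canonical solution on a
suitable fixed sector, is $u^-u\,\mathbf e(\xi)$. This solution and the
Stokes multipliers depend holomorphically on parameters.
\item[(b)] \cite[Chapter II]{Deligne} A germ of a logarithmic connection
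with nilpotent residue is carried to constant form by a unique gauge
transformation equal to one at the pole. Such germs are equivalent to
$G$-local systems on the punctured disc with unipotent monodromy.
\end{enumerate}
\end{theorem}

\begin{proposition}\label{prop:RH}
There are compatible $T\times\Lambda$-equivariant biholomorphisms
$\mathcal M(\C)\cong\widetilde U$ and $\mathcal N(\C)\cong\widetilde V$.
\end{proposition}

\begin{proof}
By (a), a germ at $\infty$ is the same as a pair $(g,\xi)$ with
$g\in B^-B$ and $\mu(g)=\mathbf e(\xi)$. It extends uniquely to
$\mathbb P^1\setminus\{0\}$. By (b), it extends across $0$ with nilpotent
residue exactly when $g$ is unipotent, and then uniquely. The result is
algebraic by GAGA.

The gauge transformation in (b) identifies $\mathcal E_0$ with the torsor
of solutions on the sector. The canonical solution identifies this torsor
with $G$. Up to a nonzero scalar, the residue becomes $\log g$. The
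permitted reductions at $0$ are thus the points of $G/B$, or of $G/N$,
fixed by $g$. We obtain the required bijections. They are holomorphic
maps between complex manifolds of equal dimension, hence biholomorphic.

Changing the trivialization by $t\in T$ conjugates $g$ and translates the
reduction. Regluing by $\lambda$ changes $\xi$, but changes neither the
connection on $\mathbb A^1$ nor its canonical solution. This proves
equivariance.
\end{proof}

\subsection{Parity}

\begin{proposition}\label{prop:parity}
\textup{(cf.\ \cite{BBMY})}
The groups $H_c^i(\mathcal M)$ and $H^i_{c,T}(\mathcal M)$ vanish for odd
$i$ and are pure of weight $i$ for even $i$.
\end{proposition}

\begin{proof}
The trivialization at $\infty$ determines a reduction to $B^-$. This maps
$\mathcal M$ to the stack of $G$-bundles with Borel reductions at $0$ and
$\infty$. By the Birkhoff decomposition, the latter stack is a union of
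open substacks with finitely many points; see \cite[\S1]{HNY}. Each point
is locally closed. It is represented by a bundle induced from $T$, with
the standard $B^-$-reduction at $\infty$ and a $T$-stable reduction at
$0$. Its automorphism group is $T\ltimes H$, with $H$ connected
unipotent.

Consider the inverse image in $\mathcal M$ of one such point. The
trivializations compatible with the reduction at $\infty$ form a copy of
$B^-$. Using the automorphisms in $T$, we normalize the trivialization to
lie in $N^-$. Since $\psi$ is regular, conjugation gives an isomorphism
$N^-\cong\psi+\mathfrak n^-$. The normalized trivialization is therefore
determined by the leading coefficient of the connection. Hence the
inverse image is $\mathbb A/H$, where $\mathbb A$ is the set of
connections on the fixed bundle whose residue at $0$ lies in the given
nilradical and whose leading coefficient at $\infty$ lies in
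$\psi+\mathfrak n^-$.

These conditions are affine linear. Thus $\mathbb A$, if nonempty, is an
affine space, and $H$ acts freely on it. The compactly supported
cohomology of $\mathbb A/H$ is one copy of $\C(-m)$ in degree $2m$, where
$m=\dim\mathbb A-\dim H$. The long exact sequences now prove the
assertion for the inverse image of each finite open substack. Compactly
supported cohomology commutes with directed unions of open subsets, so it
holds for $\mathcal M$. The equivariant assertion follows from (E1).
\end{proof}

\begin{corollary}\label{cor:free}
The $R$-module $M=H^*_{c,T}(\widetilde X)\cong H^*_{c,T}(\widetilde U)$
is free.
\end{corollary}

\begin{proof}
Combine Lemma~\ref{lem:comparison}, Propositions~\ref{prop:RH}
and~\ref{prop:parity}, and (E1).
\end{proof}

\section{Hochschild cohomology of category
\texorpdfstring{$\mathcal O$}{O}}\label{sec:main}

\subsection{The module of components}

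Write $e^\lambda$ for the basis elements of $\C[\Lambda]$, and put
$S^\times=R\otimes\C[\Lambda]$. Let $\mathfrak m\subset\C[\Lambda]$ be
the augmentation ideal. Let $\widehat R$ be the completion of $\check R$
at the origin. We identify it with the $\mathfrak m$-adic completion of
$\C[\Lambda]$ by $e^\lambda\mapsto\exp\lambda$.

\begin{definition}
Define $\sZ^\times\subset\prod_wS^\times$ by the congruences
\[
 f_w\equiv f_{s_\alpha w}\bmod(\alpha,1-e^{\alpha^\vee}).
\]
Define $\widehat\sZ\subset\prod_wR\otimes\widehat R$ by the congruences
in \eqref{eq:Z}. On each of $\sZ$, $\sZ^\times$ and $\widehat\sZ$, the
coefficient ring has a \emph{left} and a \emph{right} action:
\[
 (sf)_w=sf_w,\qquad (fs)_w=f_w\,w(s).
\]
In this formula $w$ acts on both tensor factors of the coefficient ring.
\end{definition}

Thus \eqref{eq:mixed} combines the left action of $R$ with the right
action of $\check R$.

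\begin{lemma}\label{lem:symmetry}
\begin{enumerate}
\item[(a)] The formula $\iota(f)_w=w(f_{w^{-1}})$ defines involutions of
$\sZ$ and $\sZ^\times$ which exchange the left and right actions.
\item[(b)] There is an involution of $\sZ$ which exchanges the actions of
$R$ and $\check R$ on each side.
\item[(c)] For either action,
$\sZ\otimes_{\check R}\widehat R\cong\widehat\sZ\cong
\sZ^\times\otimes_{\C[\Lambda]}\widehat R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $I_\alpha$ be the ideal in the congruence for $\alpha$. The
reflection $s_\alpha$ acts trivially modulo $I_\alpha$, and
$w(I_\beta)=I_{w\beta}$. With $\beta=w^{-1}\alpha$, we get
\[
 \iota(f)_{s_\alpha w}=s_\alpha w(f_{s_\beta w^{-1}})
 \equiv w(f_{s_\beta w^{-1}})\equiv\iota(f)_w\bmod I_\alpha.
\]
This proves (a). For (b), use a $W$-invariant form to identify $\ft$ and
$\ft^*$. It sends $\alpha^\vee$ to a nonzero multiple of $\alpha$.

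Each of the three modules is the kernel of the map taking $f$ to the
classes of $f_w-f_{s_\alpha w}$ modulo $I_\alpha$. This map is linear for
both actions. Completion is flat, and $1-e^{\alpha^\vee}$ is a unit
multiple of $\alpha^\vee$ in $\widehat R$. This proves (c).
\end{proof}

Let $[w,\lambda]\in M^{4d}$ be the class of the fixed point
$(w,\lambda)$ of $\widetilde X$. By Corollary~\ref{cor:free} and (E4),
$M$ embeds in the vector space over $\mathrm{Frac}(R)$ with these classes
as a basis.

\begin{proposition}\label{prop:components}
The assignment
\begin{equation}\label{eq:components}
 \Delta^{-1}\sum_{w,\lambda}f_{w,\lambda}[w,\lambda]\longmapsto(f_w),
 \qquad f_w=\sgn(w)\sum_\lambda f_{w,\lambda}\,e^{w\lambda},
\end{equation}
is an isomorphism $M\cong\sZ^\times$ of left $R$-modules. It sends
$M^{2d+2a}$ to the part of degree $a$ in $R$. Under this isomorphism:
\begin{enumerate}
\item[(a)] the deck transformations of $\widetilde X$ give the right
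action of $\Lambda$;
\item[(b)] the deck transformations of $\widetilde U$ give the left
action of $\Lambda$, composed with $\lambda\mapsto-\lambda$;
\item[(c)] the equivariant Chern classes of
$\widetilde V\to\widetilde U$ give the right action of $\ft^*$, up to an
overall sign.
\end{enumerate}
\end{proposition}

\begin{proof}
Since $M$ is free, it is the intersection of its localizations at the
primes $\mathfrak q\subset R$ of height one. Suppose $\mathfrak q$
contains no root. The subtorus in (E4) then has centralizer $T$, and has
the same fixed points as $T$. So $M_{\mathfrak q}$ is free on the classes
$[w,\lambda]$.

Now let $\mathfrak q=(\alpha)$, and let $T_\alpha$ be the identity
component of $\ker\alpha$. The locus $X^{T_\alpha}$ is a disjoint union,
indexed by the pairs $\{w,s_\alpha w\}$, of copies of the variety $X$ for
$SL_2$. This is the smooth surface
\[
 \Sigma=\Bigl\{(g,z)\ \Bigm|\
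 g=\begin{pmatrix}1&s\\t&1+st\end{pmatrix},\
 z\in\mathbb P^1,\ gz=z\Bigr\}.
\]
Away from one curve it has the irreducible equation $s(1-tz)=tz^2$, so it
is connected. The eigenvalue $\zeta:\Sigma\to\C^\times$ of $g$ on the
line $z$ has the section $s=\zeta-1$, $t=1-\zeta^{-1}$, $z=1$. It is
therefore surjective on fundamental groups. On the copy of $\Sigma$
indexed by $\{w,s_\alpha w\}$, we have
$\nu=(w^{-1}\alpha^\vee)(\zeta^{\pm1})$. Its two fixed points are joined
by the projective line $g=1$, on which $\nu=1$. It follows that each
component $C$ of $\widetilde X^{T_\alpha}$ is a noncompact surface whose
fixed points are
\begin{equation}\label{eq:coset}
 (w,\lambda),\ (s_\alpha w,\lambda),\qquad
 \lambda\text{ in one coset of }\mathbb Zw^{-1}\alpha^\vee.
\end{equation}

We claim that the image of $H^*_{c,T}(C)$ in $M$ is
\begin{equation}\label{eq:rankone}
 \Bigl\{\alpha^{-1}\sum_{p\in C^T}f_p[p]\ \Bigm|\
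 f_p\in R,\ \sum_pf_p\in\alpha R\Bigr\},
\end{equation}
where the sums are finite. The tangent weights of $C$ at a fixed point
are $\pm\alpha$. Modulo torsion, a class $\gamma$ therefore equals
$-\alpha^{-2}\sum_p\gamma|_p[p]$. Since $T_\alpha$ acts trivially on $C$
and $H_c^0(C)=0$, every $\gamma|_p$ is divisible by $\alpha$. The
integral of $\gamma$ belongs to $R$, so $\sum_p\gamma|_p$ is divisible by
$\alpha^2$. This proves one inclusion. Conversely, \eqref{eq:rankone} is
generated by the elements $[p]$ and $\alpha^{-1}([p]-[p'])$. Since $C$ is
connected, $[p]-[p']$ maps to zero in $H^*_{c,T_\alpha}(C)$. It is thus
divisible by $\alpha$, by the Gysin sequence for $T_\alpha\subset T$.
This proves the claim.

Intersecting the localizations, we find that $M$ consists of the elements
$\Delta^{-1}\sum f_p[p]$ such that all $f_p$ lie in $R$ and their sum
over each set \eqref{eq:coset} is divisible by $\alpha$. As
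$s_\alpha w\lambda\equiv w\lambda$ modulo $\mathbb Z\alpha^\vee$, these
are exactly the congruences defining $\sZ^\times$.

At every fixed point of $\widetilde X$, each root occurs once as a
tangent weight. The restriction of the class in \eqref{eq:components} to
$(w,\lambda)$ is therefore
\begin{equation}\label{eq:restriction}
 (-1)^d\Delta f_{w,\lambda}.
\end{equation}
By Lemma~\ref{lem:comparison}, we may check (a)--(c) on these
restrictions. The deck transformation $\lambda'$ sends $(w,\lambda)$ to
$(w,\lambda+\lambda')$ on $\widetilde X$, and to
$(w,\lambda-w^{-1}\lambda')$ on $\widetilde U$. The line bundle on $G/B$
attached to a character $\chi$ has weight $w\chi$ at $wB$. These facts
give (a), (b) and (c).
\end{proof}

\begin{corollary}\label{cor:Zfree}
The module $\sZ^\times$ is free for both actions of $R$. The module $\sZ$
is free for both actions of $R$ and for both actions of $\check R$.
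\end{corollary}

\begin{proof}
The first assertion follows from Corollary~\ref{cor:free},
Proposition~\ref{prop:components} and Lemma~\ref{lem:symmetry}(a).
For the left actions, part (c) of that lemma then gives
$\Tor_1^R(\sZ,\C)\otimes_{\check R}\widehat R=0$. This Tor module is
graded and finitely generated over $\check R$, so it vanishes. Hence
$\sZ$ is free for the left action of $R$. Now apply parts (a) and (b).
\end{proof}

\subsection{The two specializations}

Put $\overline\sZ=\sZ/\sZ\ft$, the quotient by the right action of $\ft$.
It is a bigraded left $R$-module with a commuting action of $W$. By
Corollary~\ref{cor:Zfree},
\begin{equation}\label{eq:tor}
 \Tor^S_k(\sZ,\C)=\Tor^R_k(\overline\sZ,\C)
\end{equation}
as bigraded $W$-modules, where $S$ acts by \eqref{eq:mixed}.

\begin{proposition}\label{prop:X}
There is a $W$-equivariant isomorphism of $R$-modules
\[
 H^{*+2d}_{c,T}(X)(d)\cong\overline\sZ\otimes\sgn.
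\]
Bidegree $(a,b)$ on the right corresponds to degree $*=2a$ and weight
$2a-2b$ on the left.
\end{proposition}

\begin{proof}
Let $\mathcal L_n$ be the local system on $T$ associated with
$\C[\Lambda]/\mathfrak m^n$. It is $W$-equivariant. It is also an
$\ell$-adic local system defined over $\Q$, because the geometric
pro-$\ell$ fundamental group of $T$ at $1$ is
$\Lambda\otimes\mathbb Z_\ell(1)$. Its stalk at $1$ is
$\check R/(\ft)^n$, with $\ft$ in weight $-2$.

By Corollary~\ref{cor:Zfree} and Lemma~\ref{lem:symmetry}(c),
$\widehat\sZ$ is free for the right action of $\widehat R$. So the higher
Tor groups in (E3) vanish, and Proposition~\ref{prop:components}(a) gives
\[
 H^{*+2d}_{c,T}(X,\nu^*\mathcal L_n)(d)\cong\sZ/\sZ\ft^n.
\]
The Springer action and $\sigma$ act on these groups, compatibly as $n$
varies. They therefore act on the degreewise inverse limit
$\widehat\sZ$. It suffices to identify the actions there, and then to
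pass to the quotient $n=1$.

Over $t\in T$, the $T$-fixed points of $\widetilde G_B$ are the points
$(t,wB)$, and $\nu(t,wB)=w^{-1}(t)$. Restriction to these points,
followed by the equivariant structure of $\mathcal L_n$, defines a map of
sheaves on $T$,
\[
 \mathcal H_T^*\bigl((\pi_*\nu^*\mathcal L_n)|_T\bigr)\longrightarrow
 \prod_{w\in W}R\otimes\mathcal L_n.
\]
On the regular locus, it intertwines the Springer action with right
translation of the index $w$. The target is locally constant, so this
remains true on all of $T$. Taking stalks at $1$ and passing to the
limit, we obtain a map
\[
 \widehat\sZ\longrightarrow\prod_{w\in W}(R\otimes\widehat R)(d)
\]
which commutes with $W$ and $\sigma$. By \eqref{eq:restriction}, it sends
$(f_w)$ to $((-1)^d\sgn(w)\Delta f_w)$, and so it is injective. The
factor $\sgn(w)$ accounts for the sign twist. In the target, $\ft^*$ has
weight $2$ and $\ft$ has weight $-2$, while the twist $(d)$ cancels the
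weight of $\Delta$. This proves the assertion about weights.
\end{proof}

\begin{proposition}\label{prop:V}
We have $\dim H^*_{c,T}(V)=\dim\Tor_*^S(\sZ,\C)$.
\end{proposition}

\begin{proof}
In this proof, weights refer to the algebraic structures $\mathcal M$ and
$\mathcal N$ on $\widetilde U$ and $\widetilde V$.

Write $\mathcal N\to\mathcal M$ as a tower of $r$ torsors under
$\mathbb G_m$. By Proposition~\ref{prop:components}(c) and
Corollary~\ref{cor:Zfree}, their Chern classes form a regular sequence on
$M$. The connecting maps in the Gysin sequences therefore give
$\Lambda$-equivariant isomorphisms
\[
 H^{i}_{c,T}(\mathcal N)\cong(M/M\ft^*)^{i-r}.
\]
They preserve weights. By Proposition~\ref{prop:parity}, the left side is
pure of weight $i-r$.

Consider the spectral sequence (E3),
\begin{equation}\label{eq:CL}
 \Tor_k^{\C[\Lambda]}\bigl(H^i_{c,T}(\mathcal N),\C\bigr)
 \Longrightarrow H^{i-k}_{c,T}(V).
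\end{equation}
It is compatible with $\sigma$, because $\Lambda$ acts on $\mathcal N$ by
automorphisms defined over $\Q$. Here is the reduction to spaces of
finite type. Choose a basis $\lambda_1,\ldots,\lambda_r$ of $\Lambda$.
The spectral sequence is that of the Koszul complex of the operators
$\lambda_m-1$ on $R\Gamma_{c,T}(\mathcal N)$. For a $T$-stable open
subspace $O\subset\mathcal N$ of finite type and
$J\subseteq\{1,\ldots,r\}$, put
\[
 O_J=\bigcap_{J'\subseteq J}
 \Bigl(\prod_{m\in J'}\lambda_m\Bigr)^{-1}O.
\]
The open embeddings $1,\lambda_m:O_J\to O_{J\setminus\{m\}}$ form a
finite commutative diagram of smooth algebraic spaces over $\Q$. Their
differences define a total complex with terms $R\Gamma_{c,T}(O_J)$. By
Poincar\'e duality, its spectral sequence is dual to one in the ordinary
\'etale cohomology of the diagram of Borel approximations. It is thus
compatible with $\sigma$. The direct limit over $O$ is \eqref{eq:CL}.

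The differentials in \eqref{eq:CL} change $i$ and preserve weights, so
they all vanish. By Proposition~\ref{prop:components}(b) and
Lemma~\ref{lem:symmetry}(c),
\[
 \dim H^*_{c,T}(V)
 =\dim\Tor_*^{\C[\Lambda]}(\sZ^\times/\sZ^\times\ft^*,\C)
 =\dim\Tor_*^{\check R}(\sZ/\sZ\ft^*,\C),
\]
where Tor is taken for the left actions. By
Lemma~\ref{lem:symmetry}(b), the last number is
$\dim\Tor_*^R(\overline\sZ,\C)$. Now use \eqref{eq:tor}.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
For every standard parabolic subgroup $P$ and all $i,j$, there is an
isomorphism \eqref{eq:main}.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:X} and \eqref{eq:tor}, the spectral sequence
(E2) for $X$ starts from $\Tor^S_*(\sZ,\C)\otimes\sgn$.
Propositions~\ref{prop:first}, \ref{prop:second} and~\ref{prop:V} give
\[
 \dim H_c^*(X)=\dim\HH^*(A_B)=\dim H^*_{c,T}(V)=\dim\Tor_*^S(\sZ,\C).
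\]
These dimensions are finite, so the spectral sequence degenerates. It is
compatible with $W$ and $\sigma$. Hence
$\Tor_k^S(\sZ,\C)_{a,b}\otimes\sgn$ contributes to $H_c^{2d+2a-k}(X)(d)$
in weight $2a-2b$. Take $W_P$-invariants and apply
Proposition~\ref{prop:first}. The contribution to $\HH^*(A_P)$ has degree
$2a-k-2d_P$ and weight $2a-2b-2d_P$. The internal degree is the negative
of the weight.
\end{proof}

\begin{corollary}\label{cor:centre}
The degree-$2b$ part of the centre of $A_P$ is isomorphic to
$\overline\sZ{}^{\,\sgn_P}_{d_P,b}$. The centre has dimension $|W/W_P|$.
\end{corollary}

\begin{proof}
Let $\sZ_a$ and $\overline\sZ_a$ be the parts of degree $a$ in $R$. We
first show that
\begin{equation}\label{eq:lowest}
 \dim\overline\sZ{}_a^{\,\sgn_P}=
 \begin{cases}0,&a<d_P,\\ |W/W_P|,&a=d_P.\end{cases}
\end{equation}
For $P=G$, this follows from Propositions~\ref{prop:first}
and~\ref{prop:X}. Indeed, $X_G=N^-N$ is an affine space of dimension
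$2d$, so $H^*_{c,T}(X_G)$ is free over $R$ on one generator of degree
$4d$.

In general, the right action of $\check R$ makes $\sZ_a$ a
$W$-equivariant vector bundle on $\ft^*$, by Corollary~\ref{cor:Zfree}.
Its fibre at zero is $\overline\sZ_a$. Its fibres over the connected
fixed locus of $W_P$ are isomorphic as $W_P$-modules. We may therefore
compute at a general point $\theta$ of that locus.

The congruence between $f_w$ and $f_{ws_\beta}$ takes values in a module
killed by the right action of $\beta^\vee$. It disappears on localizing
at $\theta$, unless $\beta$ is a root of the Levi factor $L$. The
localization of $\sZ$ thus splits according to the cosets $wW_P$. Write
the components on such a coset as $w^{-1}(f_{wv})$, for $v\in W_P$. The
corresponding summand is then the localization of
$\sZ_{L'}\otimes\mathrm{Sym}(\mathfrak z^*\oplus\mathfrak z)$. Here $L'$
is the derived group of $L$, and $\mathfrak z$ is the centre of the Lie
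algebra of $L$. The case already proved, applied to $L'$, gives
\eqref{eq:lowest}.

By \eqref{eq:lowest}, the group
$\Tor_k^R(\overline\sZ{}^{\,\sgn_P},\C)$ vanishes in degrees $a<d_P+k$.
It contributes to $\HH^0(A_P)$ only in degree $a=d_P+k/2$. This forces
$k=0$, and the contribution is $\overline\sZ{}^{\,\sgn_P}_{d_P}$.
\end{proof}

Let $A^P$ be the basic Koszul algebra of an integral block of
$\mathcal O$ with stabilizer $W_P$. By \cite{Soergel}, every block of
category $\mathcal O$ is equivalent to such a block, for a group $G$
whose Weyl group is the integral Weyl group of the given block.

\begin{corollary}\label{cor:singular}
We have
\[
 \HH^{i,j}(A^P)\cong
 \bigoplus_{\substack{i=2b-k\\ j=2(a-b-d_P)}}
 \Tor_k^S(\sZ,\C)^{\sgn_P}_{a,b}.
\]
\end{corollary}

\begin{proof}
The algebras $A^P$ and $A_P$ are Koszul dual \cite[Theorem~1.1.3]{BGS}.
Hence $\HH^{i,j}(A_P)\cong\HH^{i+j,-j}(A^P)$, by the theorem of Buchweitz
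and Keller \cite{Keller}. Apply Theorem~\ref{thm:main}.
\end{proof}

\begin{corollary}\label{cor:arc}
Let $S=\C[x_1,\ldots,x_{m+n},y_1,\ldots,y_{m+n}]$. Let $\sZ$ consist of
the families $(f_w)$ in $S$, indexed by $\mathfrak S_{m+n}$, such that
\[
 f_w\equiv f_{(s\,t)w}\bmod(x_s-x_t,\ y_s-y_t)\qquad(s<t).
\]
Let $x_s$ and $y_s$ act on the component $f_w$ by $x_s$ and $y_{w(s)}$.
Then $\HH^{i,j}(K_n^m)$, over $\C$, is given by \eqref{eq:main}, with
$W_P=\mathfrak S_m\times\mathfrak S_n$ and $d_P=\binom m2+\binom n2$.
\end{corollary}

\begin{proof}
The graded algebra $K_n^m$ is $A_P$ for this parabolic in $SL_{m+n}$
\cite{Stroppel09,BSIII}. Passing to $\mathfrak{gl}_{m+n}$ tensors both
$S$ and $\sZ$ with a polynomial ring in two variables. This does not
change Tor.
\end{proof}

\appendix
\section{The rank one example}\label{sec:example}

Let $G=SL_2$. Then $S=\C[x,y]$, and $\sZ$ consists of the pairs $(f,f')$
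with the same constant term. In \eqref{eq:mixed}, $x$ acts by $(x,x)$ and
$y$ by $(y,-y)$. The minimal generators of $\sZ$ are $(1,1)$, $(y,y)$ and
$(x,-x)$. There is one relation,
\[
 x\cdot(y,y)=y\cdot(x,-x).
\]
Theorem~\ref{thm:main} gives the following basis of $\HH^*(A_B)$.
\[
\begin{array}{c|c|c|c}
 \text{class}&(k,a,b)&W\text{-character}&(i,j)\\ \hline
 (1,1)&(0,0,0)&\text{trivial}&(0,0)\\
 (y,y)&(0,0,1)&\text{trivial}&(0,2)\\
 \text{the relation}&(1,1,1)&\text{trivial}&(1,0)\\
 (x,-x)&(0,1,0)&\text{sign}&(2,-2)
\end{array}
\]
Here $A_B=K_1^1$ has dimension five. The first two classes correspond to
its centre, the third to the Euler derivation, and the fourth to the
deformation of its quadratic relation. The table is invariant under
$(i,j)\mapsto(i+j,-j)$, as Koszul self-duality requires. For $P=G$ only
the last row remains. It moves to bidegree $(0,0)$, in agreement with
$A_G=\C$.

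\end{document}
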